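# A short proof of the Hastings–Ejima–Ogata perturbation formula for KMS states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejima and Ogata proved that Araki's perturbation of a KMS state $\omega$ on a von Neumann algebra equals $\omega(\theta^*\cdot\,\theta)$ for an explicit bounded operator $\theta$. We prove this with one contour shift and Euler's method for a linear differential equation. The proof treats all bounded perturbations at once, and uses neither analytic elements nor Araki's perturbation theory. It also yields Hastings' identity $e^{L+V}=\theta e^L\theta^*$ for an arbitrary self-adjoint operator $L$.

## 1. Introduction

### The theorem

Let $\mathfrak M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, modular operator $\Delta=e^L$ and modular conjugation $J$. Fix $V=V^*\in\mathfrak M$ and put $H_s=L+sV$. The perturbed modular group is $\sigma_t^{sV}(A)=e^{itH_s}Ae^{-itH_s}$. Define

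$$
f(t)=-\frac1\pi\log\tanh\frac{\pi|t|}{2},\qquad 
\Phi_s=\int f(t)\,e^{itH_s}Ve^{-itH_s}\,dt. \tag{1}
$$

Integrals without limits are over $\mathbb R$, and operator integrals are strong integrals. Inner products are linear in the second variable.

The function $f$ is positive and even, has a logarithmic singularity at $0$, and decays exponentially. For $t\ne0$ it satisfies $f'(t)=-1/\sinh\pi t$. By (4) below, $s\mapsto\Phi_s$ is Lipschitz in norm. Hence

$$
\theta_s=\sum_{m\ge0}\ \int_{s\ge u_1\ge\dots\ge u_m\ge0}\Phi_{u_1}\cdots\Phi_{u_m}\,du_1\cdots du_m \tag{2}
$$

solves $\theta_s'=\Phi_s\theta_s$, $\theta_0=1$, on $[0,1]$. Write $\theta=\theta_1$.

**Theorem 1** (Ejima–Ogata [EO, Theorem 1]). *The vector $\Omega$ lies in the domain of $e^{(L+V)/2}$, and $\Omega_V=e^{(L+V)/2}\Omega$ satisfies*

$$
\omega_V(A):=(\Omega_V,A\Omega_V)=(\Omega,\theta^*A\theta\,\Omega)\qquad(A\in\mathfrak M).
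$$

**Normalization.** The arXiv version of [EO] prints the kernel as $2\pi f$, because a factor is lost in the Fourier inversion in its Lemma 10. With that kernel the formula fails already for $V=A=1$, where it reads $e=e^{2\pi}$. The kernel actually used in their proof is the one with Fourier transform $\tanh(x/2)/x$. This is our $f$, as we check in Section 3.

### Previous work

For finite systems the formula is Hastings' *quantum belief propagation* [H], in the form given by Kim [K]. See [CMTW] for a detailed treatment. The construction of $\Omega_V$, including the domain assertion, is due to Araki [A]; see also [DJP].

Ejima and Ogata start from Araki's results on the existence of $\Omega_V$, its modular operator, and its continuity in $V$. For entire analytic $V$ they differentiate $\Omega_{sV}$ using complex-time Dyson expansions. A Fourier computation then gives a differential equation for $\omega_{sV}$. Finally they reach general $V$ by strong approximation, which requires continuity lemmas for $\Phi$ and $\theta$.

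Recently Becker [B, Section 3] gave a more elementary proof for $C^*$-dynamical systems, where the dynamics is pointwise norm-continuous and the perturbation lies in the $C^*$-algebra. That proof works directly in the $C^*$-setting. It also starts from Araki's perturbed state, uses entire analytic elements, and goes through the differential equation for the state. As noted in [B], the $C^*$-statement can be deduced from Theorem 1.

### What is new

The main contribution is the proof. It rests on an exact relation between $e^{H/2}$ and $e^{(H+W)/2}$, valid for every bounded self-adjoint $W$ (Lemma 2). Because the relation is exact and can be composed, it settles all domain questions before the limit is taken. The limit involves only bounded operators and holds in norm.

We therefore need no analytic elements, no approximation of $V$, no derivative of $\Omega_{sV}$ or $\omega_{sV}$, and no Fourier inversion. We use none of Araki's results: the existence of $\Omega_V$ comes out of the proof. Section 3 adds an operator identity which, to my knowledge, is new at this level of generality.

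The tools themselves are classical. I borrow the use of contour integrals with the kernel $1/\cosh\pi t$ from van Daele's approach to Tomita's theorem [vD]. Testing on vectors of bounded spectral support is standard and also appears in [EO].

### Background used

Besides the spectral theorem and Cauchy's theorem, we use two textbook facts.

**Tomita's theorem** [BR, Section 2.5.2] states that $\Delta^{it}\mathfrak M\Delta^{-it}=\mathfrak M$ and $J\mathfrak MJ=\mathfrak M'$. Moreover, by the definition of $J$ and $\Delta$, every $B\in\mathfrak M$ satisfies

$$
B\Omega\in D(\Delta^{1/2}),\qquad \Delta^{1/2}B\Omega=JB^*J\,\Omega. \tag{3}
$$

**Duhamel's formula** states that, for $H$ self-adjoint and $W$ bounded and self-adjoint,

$$
e^{it(H+W)}e^{-itH}=1+i\int_0^t e^{iu(H+W)}We^{-iuH}\,du .
$$

It gives

$$
\|e^{itH_r}-e^{itH_s}\|\le |t|\,|r-s|\,\|V\|. \tag{4}
$$

Iterating it expands $e^{itH_s}e^{-itL}$ as a norm-convergent series of integrals of products of the operators $\Delta^{iu}V\Delta^{-iu}\in\mathfrak M$. Thus $e^{itH_s}e^{-itL}\in\mathfrak M$, and so

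$$
e^{itH_r}\,\mathfrak M\,e^{-itH_s}\subset\mathfrak M. \tag{5}
$$

## 2. Proof of Theorem 1

### Step 1. An exact identity

The following lemma is an operator version of $1+\tanh(x/2)=e^{x/2}/\cosh(x/2)$. Note that $dt/\cosh\pi t$ is a probability measure.

**Lemma 2.** *Let $H$ be self-adjoint, let $W$ be bounded and self-adjoint, and let $K=H+W$. Put*

$$
Y=1+\int f(t)\,e^{itK}We^{-itH}\,dt,\qquad 
Z=\int e^{itK}e^{-itH}\,\frac{dt}{\cosh\pi t}.
$$

*Then $Ye^{H/2}\subset e^{K/2}Z$. That is, $Z$ maps $D(e^{H/2})$ into $D(e^{K/2})$, and the two sides agree on $D(e^{H/2})$.*

*Proof.* Let $\xi$ and $\eta$ have bounded spectral support for $K$ and $H$ respectively. The function

$$
g(z)=\big(e^{-i\bar zK}\xi,\ e^{-izH}e^{H/2}\eta\big)
$$

is entire and bounded on horizontal strips. Since $K-H=W$ on $D(K)=D(H)$, for real $t$ we have

$$
g'(t)=i\big(\xi,\,e^{itK}We^{-itH}e^{H/2}\eta\big),\qquad
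g(t-\tfrac i2)=\big(e^{K/2}\xi,\,e^{itK}e^{-itH}\eta\big).
$$

Now

$$
\int f(t)g'(t)\,dt=\int\frac{g(t)-g(0)}{\sinh\pi t}\,dt
=i\int\frac{g(t-\frac i2)-g(0)}{\cosh\pi t}\,dt. \tag{6}
$$

The first equality is integration by parts on each half-line. There are no boundary terms, since $f(t)(g(t)-g(0))$ tends to $0$ at $0$ and at $\pm\infty$. The second equality moves the contour to $\mathbb R-\frac i2$ and uses $\sinh\pi(t-\frac i2)=-i\cosh\pi t$. The move is allowed because $(g(z)-g(0))/\sinh\pi z$ is holomorphic for $|\operatorname{Im}z|<1$ and decays exponentially there as $|\operatorname{Re}z|\to\infty$.

Substituting the formulas for $g'(t)$ and $g(t-\frac i2)$, and $g(0)=(\xi,e^{H/2}\eta)$, turns (6) into

$$
(\xi,\,Ye^{H/2}\eta)=(e^{K/2}\xi,\,Z\eta).
$$

By spectral truncation this extends to all $\xi\in D(e^{K/2})$ and $\eta\in D(e^{H/2})$. Since $e^{K/2}$ is self-adjoint, the lemma follows. ∎

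### Step 2. Composing small steps

Let $h=1/n$. For $0\le k<n$, let $Y_k,Z_k$ be the operators of Lemma 2 for $H=H_{kh}$ and $W=hV$. Put

$$
P_n=Y_{n-1}\cdots Y_0,\qquad Q_n=Z_{n-1}\cdots Z_0 .
$$

Applying the lemma $n$ times gives

$$
P_n\,e^{L/2}\subset e^{(L+V)/2}\,Q_n. \tag{7}
$$

We need one fact about each product. All $O$-terms below are in operator norm and uniform in $k$.

**(a) $P_n\to\theta$ in norm.** This is Euler's method. By (4) and $\int|t|f(t)\,dt<\infty$, we have $Y_k=1+h\Phi_{kh}+O(h^2)$. Since $\theta_s'=\Phi_s\theta_s$ is Lipschitz on $[0,1]$, it follows that $\theta_{(k+1)h}=Y_k\theta_{kh}+O(h^2)$. Also $\|Y_k\|\le1+O(h)$, so products of at most $n$ of the $Y_k$ are uniformly bounded. Therefore

$$
\theta-P_n=\sum_{k=0}^{n-1}Y_{n-1}\cdots Y_{k+1}\big(\theta_{(k+1)h}-Y_k\theta_{kh}\big)=O(h).
$$

**(b) $Q_n$ is invertible for large $n$, and $Q_n^*Q_n\to1$ in norm.** The operator $Z_k$ is an average of the unitaries $u_t=e^{itH_{(k+1)h}}e^{-itH_{kh}}$, so $\|Z_k\|\le1$. By (4), $\|1-u_t\|\le h|t|\,\|V\|$. Hence for every unit vector $\xi$,

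$$
\operatorname{Re}(\xi,Z_k\xi)=1-\frac12\int\|(1-u_t)\xi\|^2\,\frac{dt}{\cosh\pi t}\ \ge\ 1-ch^2,
$$

where $c$ depends only on $\|V\|$. For $n^2>c$, both $Z_k$ and $Z_k^*$ are thus bounded below by $1-ch^2>0$, so $Z_k$ is invertible. Consequently $Q_n$ is invertible and

$$
(1-c/n^2)^{2n}\le Q_n^*Q_n\le1,
$$

which proves (b).

### Step 3. Passing to the commutant

By (5), $P_n$ and $Q_n$ belong to $\mathfrak M$. For large $n$, put $R_n=J(Q_n^{-1})^*J\in\mathfrak M'$. By (3), the vector $Q_n^{-1}\Omega$ lies in $D(e^{L/2})$, and $e^{L/2}Q_n^{-1}\Omega=R_n\Omega$. Applying (7) to this vector shows that $\Omega\in D(e^{(L+V)/2})$ and

$$
\Omega_V=P_nR_n\Omega=R_nP_n\Omega .
$$

By (b), $R_n^*R_n=J(Q_n^*Q_n)^{-1}J\to1$ in norm. Since $R_n$ commutes with $A\in\mathfrak M$, (a) gives

$$
(\Omega_V,A\Omega_V)=(P_n\Omega,\,R_n^*R_n\,AP_n\Omega)\ \longrightarrow\ (\theta\Omega,\,A\theta\Omega).
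$$

The left side does not depend on $n$. This proves Theorem 1. ∎

## 3. Two complements

Neither of the following is used in the proof above.

### The normalization of the kernel

Let $\hat f(x)=\int f(t)e^{itx}dt$ and $p(x)=\int e^{itx}\,dt/\cosh\pi t$. Both functions are even. For the scalars $H=0$ and $W=x$, Lemma 2 reads

$$
1+x\hat f(x)=e^{x/2}p(x).
$$

Its even and odd parts are $1=p(x)\cosh(x/2)$ and $x\hat f(x)=p(x)\sinh(x/2)$. Thus $\hat f(x)=\tanh(x/2)/x$, which is the function $F$ in the proof of [EO, Lemma 4]. In particular $\int f=\frac12$.

### Hastings' identity for unbounded operators

**Theorem 3.** *Let $L$ be any self-adjoint operator and let $V$ be bounded and self-adjoint. Define $\theta$ by (1) and (2), with $H_s=L+sV$. Then there is a unitary $U$ such that, with equality of domains,*

$$
e^{(L+V)/2}=\theta\,e^{L/2}\,U^*,\qquad e^{L+V}=\theta\,e^{L}\,\theta^*.
$$

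*In the setting of Theorem 1, $U\in\mathfrak M$ and $\Omega_V=JUJ\,\theta\,\Omega$.*

*Proof.* Steps 1 and 2 did not use $\mathfrak M$, so they apply here. Define the self-adjoint operators

$$
\Psi_s=\int\Big(\int_0^t e^{iuH_s}Ve^{-iuH_s}\,du\Big)\frac{dt}{\cosh\pi t}.
$$

By Duhamel's formula and (4), $s\mapsto\Psi_s$ is Lipschitz and $Z_k=1+ih\Psi_{kh}+O(h^2)$. Let $U_s$ be the unitary solution of $U_s'=i\Psi_sU_s$, $U_0=1$, and put $U=U_1$. The argument of Step 2(a) gives $Q_n\to U$ in norm. Since $e^{(L+V)/2}$ is closed, (7) yields

$$
\theta\,e^{L/2}\subset e^{(L+V)/2}\,U .
$$

The operator $\theta$ is invertible, being the propagator of a linear equation with bounded continuous coefficient. Replace $(L,V)$ by $(L+V,-V)$. This replaces $\Phi_s,\Psi_s$ by $-\Phi_{1-s},-\Psi_{1-s}$, and hence $\theta_s,U_s$ by $\theta_{1-s}\theta^{-1},U_{1-s}U^*$. The last inclusion becomes

$$
\theta^{-1}e^{(L+V)/2}\subset e^{L/2}\,U^*.
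$$

Together the two inclusions give $e^{(L+V)/2}=\theta e^{L/2}U^*$. As $\theta$ and $U$ are boundedly invertible, taking adjoints gives $e^{(L+V)/2}=Ue^{L/2}\theta^*$. Multiplying these two expressions gives $e^{L+V}=\theta e^L\theta^*$.

In the setting of Theorem 1, $U=\lim Q_n\in\mathfrak M$. Then (3) gives $\Omega_V=\theta\Delta^{1/2}U^*\Omega=JUJ\,\theta\,\Omega$. ∎
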